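\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Kozlov completeness problem for finite unions of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We determine all finite unions $V$ of subintervals of $(0,1)$, with arbitrary real endpoints, for which the integer dilations of the odd $2$-periodic extension of $\one_V$ are complete in $L^2[0,1]$. The answer consists of five explicit families, each with one integer parameter, and $41$ individual sets. Exactly ten of these sets are intervals. This solves a problem posed by Kozlov in 1950, whose rational case was settled by Dan and Guo. We also show that a function of bounded variation with a jump at an irrational point never generates a complete system.

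\tableofcontents

\section{Introduction}

Extend each $\varphi\in L^2=L^2[0,1]$ to an odd $2$-periodic function on $\mathbb{R}$, and write $\varphi\in\CC$ if the system $\{\varphi(kx):k\geq1\}$ is complete in $L^2$. The problem of describing $\CC$ goes back to Wintner \cite{Win} and Beurling \cite{Beu}. It is equivalent to the cyclic vector problem in the Hardy space of the infinite polydisk \cite{HLS}. Kozlov \cite{Koz} singled out characteristic functions.

\medskip
\noindent\textbf{Kozlov Completeness Problem:} \emph{find all intervals $I\subseteq(0,1)$ with $\one_I\in\CC$.}
\medskip

The completeness for $(0,1)$, $(0,\frac12)$ and $(0,\frac23)$, and several negative results, come from work of Akhiezer, Kozlov and Nikolski; see \cite{DG} and the recent survey \cite{Ni}. The strongest earlier results are those of Dan and Guo \cite{DG}, who proved that exactly ten intervals with \emph{rational} endpoints generate complete systems. They also posed the generalized problem for finite unions of rational intervals. They solved it under several arithmetic hypotheses, for instance when the common denominator is at most $6$ or is a prime power.

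We solve both problems with no hypothesis on the endpoints.

\begin{thm}\label{interval}
Let $0\leq\alpha<\beta\leq1$ be real numbers. Then $\one_{(\alpha,\beta)}\in\CC$ if and only if $(\alpha,\beta)$ is one of
\[\textstyle(0,1),\ (0,\frac12),\ (\frac12,1),\ (0,\frac23),\ (\frac13,\frac23),\ (\frac13,1),\ (\frac14,\frac34),\ (\frac15,\frac35),\ (\frac25,\frac45),\ (\frac16,\frac56).\]
\end{thm}

The list is that of \cite[Theorem 1.1]{DG}. What is new is the exclusion of irrational endpoints, which holds much more generally.

\begin{thm}\label{irrational}
If $\varphi:[0,1]\to\mathbb{C}$ has bounded variation and $\varphi(x^+)\neq\varphi(x^-)$ at some irrational $x$, then $\varphi\notin\CC$.
\end{thm}

The closest earlier result is Righetti's theorem \cite{Ri} that a single irrational additive twist of an $L$-function, such as $\sum e^{2\pi in\vartheta}n^{-s}$, has zeros in $\re s>1$. Here we must handle arbitrary superpositions of rational and irrational twists. As in \cite{SW,Ri}, a zero is produced by adjusting the variables attached to large primes.

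For the full classification we identify sets which differ by finitely many points. For nonzero integers $a_1,\dots,a_r$ put
\[U(a_1,\dots,a_r)=\{x\in(0,1):\sin a_1\pi x+\dots+\sin a_r\pi x>0\}.\]

\begin{thm}\label{main}
Let $V$ be a nonempty finite union of open subintervals of $(0,1)$. Then $\one_V\in\CC$ if and only if $V$ is one of the following sets.
\begin{itemize}
\item[(1)] For an integer $n\geq1$, a member of one of the five families
\[U(\pm n),\quad U(1,n,-n-1),\quad U(1,-n,n+1),\quad U(2,n,-n-2),\quad U(-2,n,-n-2).\]
\item[(2)] One of the $25$ sets $U(1,b,b+1)$ with
\[b=2^k\ (2\leq k\leq9),\qquad b=2^k-1\ (3\leq k\leq6),\qquad b=-2^k-1\ (2\leq k\leq14).\]
\item[(3)] One of the seven sets
\begin{gather*}
\textstyle(\frac25,\frac45),\quad(\frac15,\frac35),\quad(\frac2{15},\frac4{15})\cup(\frac8{15},\frac{14}{15}),\quad(\frac1{15},\frac7{15})\cup(\frac{11}{15},\frac{13}{15}),\\
\textstyle(\frac14,\frac34),\quad(\frac1{12},\frac5{12})\cup(\frac7{12},\frac{11}{12}),\quad(\frac16,\frac56).
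\end{gather*}
\item[(4)] One of the nine sets
\begin{gather*}
\textstyle(\frac16,\frac23)\cup(\frac56,1),\quad(0,\frac16)\cup(\frac13,\frac56),\quad(\frac16,\frac14)\cup(\frac13,\frac34)\cup(\frac56,1),\\
\textstyle(0,\frac16)\cup(\frac14,\frac23)\cup(\frac34,\frac56),\quad(\frac19,\frac12)\cup(\frac59,\frac23)\cup(\frac79,1),\\
\textstyle(0,\frac17)\cup(\frac29,\frac37)\cup(\frac49,\frac57)\cup(\frac89,1),\quad(\frac1{15},\frac25)\cup(\frac7{15},\frac23)\cup(\frac{11}{15},\frac45)\cup(\frac{13}{15},1),\\
\textstyle(0,\frac1{15})\cup(\frac16,\frac7{15})\cup(\frac12,\frac{11}{15})\cup(\frac56,\frac{13}{15}),\\
\textstyle(\frac1{12},\frac18)\cup(\frac16,\frac38)\cup(\frac5{12},\frac12)\cup(\frac7{12},\frac58)\cup(\frac56,\frac78)\cup(\frac{11}{12},1).
\end{gather*}
\end{itemize}
\end{thm}

The family $U(\pm n)$, the sets with common denominator at most $6$, and the two sets in (3) with denominator $15$ appear in \cite{DG}. The sets attached to twin primes and Sophie Germain primes in \cite[Theorem 1.4]{DG} belong to the second, fourth and fifth families. These families are complete for every $n$, so the primality in that theorem comes from its hypothesis on the denominators.

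Section 2 collects the tools, and Section 3 proves Theorems \ref{interval} and \ref{irrational}. For rational endpoints, a criterion of \cite{DG} attaches to $V$ a Dirichlet character and a polynomial without zeros in the polydisk. We exploit the fact that this polynomial has integer coefficients and constant term at most $4$. In Section 4 this shows that a nontrivial character occurs only for the sets in (3). In Section 5 the trivial character is linked to Bober's classification of integral factorial ratios \cite{Bo}. Sections 6 and 7 decide which of the resulting polynomials are zero-free, and Section 8 concludes the proof.

\section{Preliminaries}

\subsection{Completeness and zeros}

Take a variable $z_p$ for each prime $p$, and abbreviate $z=z_2$, $u=z_3$, $v=z_5$, $w=z_7$. For $n\geq1$ put
\[[n]=\prod_pz_p^{\ord_pn},\qquad[-n]=-[n].\]
Let $\DD_0^\infty$ be the set of finitely supported sequences $\zz=(z_p)$ in the open unit disk $\DD$. A polynomial $R=\sum_{d\geq1}c_d[d]$ is \emph{stable} if it has no zero in $\DD_0^\infty$. Its \emph{indices} are the $d$ with $c_d\neq0$. For $\varphi\in L^2$ put
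\[f(n)=2\pi n\int_0^1\varphi(x)\sin n\pi x\,dx,\qquad F(\zz)=\sum_{n\geq1}\frac{f(n)}n[n].\]
We use two known results.

\begin{lem}[Beurling \cite{Beu}; see {\cite[\S1.3]{Ni}}]\label{beurling}
If $\varphi\in\CC$, then $F$ has no zero in $\DD_0^\infty$.
\end{lem}

\begin{prop}[{\cite[Propositions 2.6, 2.11 and Lemma 2.8]{DG}}]\label{criterion}
Suppose that $f$ is periodic. Then $\varphi\in\CC$ if and only if there are a primitive Dirichlet character $\psi$ and a stable polynomial $\sum b_d[d]$ such that
\[\sum_nf(n)n^{-s-1}=L(s+1,\psi)\sum_db_dd^{-s}.\]
\end{prop}

Proposition \ref{criterion} rests on theorems of Saias and Weingartner \cite{SW} and of Neuwirth, Ginsberg and Newman \cite{NGN}.

\subsection{Some lemmas on stable polynomials}

The \emph{torus} is the set where all $|z_p|=1$; there $\bar z_p=z_p^{-1}$. We write $\|E\|$ for the $L^2$ norm on the torus and $M(E)=\exp\int\log|E|$ for the Mahler measure. For a Laurent polynomial in one variable, $M(E)$ is at least the modulus of the leading coefficient.

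A \emph{weight} is a completely additive function $\omega:\mathbb{N}\to\mathbb{Z}_{\geq0}$. Given a weight, we write $R=R_0+\dots+R_n$, where $R_i$ collects the terms whose indices have weight $i$, and $R_n\neq0$. On the torus put
\[\Delta=|R_0|^2-|R_n|^2,\qquad E_i=\overline{R_0}R_i-R_n\overline{R_{n-i}}\quad(0\leq i\leq n).\]
Thus $E_0=\Delta$ and $E_n=0$. The next three lemmas are forms of classical facts; the first is the Schur--Cohn test (see \cite{RS}).

\begin{lem}\label{schur}
Let $R$ be stable and $n\geq1$. Then $R_0$ is stable, and on the torus
\begin{itemize}
\item[(1)] $|R_n|\leq|R_0|$;
\item[(2)] $|E_i|\leq\Delta$ if $i$ is the largest integer with $E_i\not\equiv0$.
\end{itemize}
\end{lem}
\begin{proof}
We obtain $R_0$ by setting some variables to zero, so it is stable. By continuity it suffices to consider points $\zeta$ of the torus with $R_0(\zeta)\neq0$. The substitution $z_p=\zeta_py^{\omega(p)}$ gives $P(y)=\sum R_i(\zeta)y^i$, which has no zero in $\DD$ by Hurwitz's theorem. Taking the product of its roots gives (1).

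The polynomial $P^*(y)=y^n\overline{P(1/\bar y)}$ satisfies $|P^*|\leq|P|$ in $\DD$. Hence $\overline{R_0(\zeta)}P-R_n(\zeta)P^*=\sum E_i(\zeta)y^i$ either vanishes identically or has no zero in $\DD$. This gives (2) in the same way.
\end{proof}

\begin{lem}\label{compare}
Let $A$ be stable, and let $B$ be a polynomial with $|B|\leq|A|$ on the torus and $|B(0)|<|A(0)|$. Then $|B|<|A|$ in $\DD_0^\infty$. In particular $A\pm B$ are stable.
\end{lem}
\begin{proof}
For $\zeta$ in the torus, the rational function $y\mapsto(B/A)(y\zeta)$ has no pole in $\DD$ and is bounded by $1$ on the circle, hence in $\DD$. Now apply the maximum principle on polydisks of radius less than $1$.
\end{proof}

\begin{lem}\label{reciprocal}
If $C$ is a stable integer polynomial with $C(0)=1$, then $C=\pm[N_C]\overline C$ on the torus for some $N_C\geq1$. In particular $N_C$ is an index of $C$, and all indices divide it.
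\end{lem}
\begin{proof}
Assume $C\neq1$, and give every prime weight $1$. Then $\|C_n\|\leq1$ by Lemma \ref{schur} (1), so $C_n=\pm[N_C]$ and $\Delta=0$. By Lemma \ref{schur} (2) all $E_i$ vanish. Summing over $i$ gives the claim.
\end{proof}

Constant term $2$ is almost as restrictive.

\begin{lem}\label{two}
Let $R$ be a stable integer polynomial with $R(0)=2$. Suppose that for some weight $n\geq1$ and $R_n=\pm[m]B$, where $B$ is stable and $B(0)=1$. If some index of $R_0$ does not divide $N_B$, then $R_0=B\cdot(2\pm[d])$ for an integer $d>1$.
\end{lem}
\begin{proof}
By Lemmas \ref{schur} and \ref{compare}, $C=R_0-B$ is stable, with $C(0)=1$. The hypothesis gives $N_C\nmid N_B$. So there is a weight $\omega$, positive on all primes, with $k=\omega(N_C)-\omega(N_B)>0$.

Fix $\zeta$ in the torus and let $g(y)$ be the value of $B/C$ at $z_p=\zeta_py^{\omega(p)}$. Then $g(0)=1$ and $g(y)=O(|y|^{-k})$ at infinity. In $\DD$ we have $|g|<|1+g|$, that is, $\re g>-\frac12$. By Lemma \ref{reciprocal} all poles of $g$ lie on the unit circle, and the lower bound makes them simple. The same lemma shows that on the circle
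\[2\re g=(1+\eta y^k)g,\qquad\eta=\pm\frac{[N_C]}{[N_B]}(\zeta),\]
with a sign independent of $\zeta$. A rational function which is real and bounded below on the circle has no simple pole there. Thus $(1+\eta y^k)g$ is entire and bounded, so it equals $1$. Taking $y=1$ gives $C-B=\pm B[N_C]/[N_B]$ on the torus. As the left side is a polynomial and $B(0)=1$, the number $d=N_C/N_B$ is an integer.
\end{proof}

\section{Irrational jumps}

\noindent\textbf{Proof of Theorem \ref{irrational}.}
Write $e(x)=e^{2\pi ix}$. The derivative of $x\mapsto\varphi(2x)$ is a finite measure $\nu$ on $\mathbb{R}/\mathbb{Z}$ with an atom at an irrational point $\vartheta$. Integration by parts gives $f(n)=\int e(nx)\,d\nu(x)$. By Lemma \ref{beurling} it suffices to find a zero of $F$ in $\DD_0^\infty$.

\medskip
\noindent\textbf{Step 1.} For a finite set $P$ of primes put $\ell(P)=\sum_{p\in P}1/p$ and $\mathbb{E}_Pg(p)=\ell(P)^{-1}\sum_{p\in P}g(p)/p$. Given $Q\geq1$, let $P(X,Y)$ be the set of primes $p\equiv1\pmod Q$ with $X<p\leq Y$. For every $x$ the limit
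\[\kappa_Q(x)=\lim_{Y\to\infty}\mathbb{E}_{P(X,Y)}e(px)\]
exists and does not depend on $X$. For rational $x$ this follows from the prime number theorem in progressions. For irrational $x$ the limit is $0$, by partial summation and Vinogradov's theorem \cite{Vi} that $\sum_{p\leq Y}e(p\xi)=o(Y/\log Y)$ for irrational $\xi$, applied to $\xi=x+a/Q$. Also $|\kappa_Q|\leq1$, and $\kappa_Q(x)=e(x)$ if $Qx\in\mathbb{Z}$.

The sum $\sum_{r\in\mathbb{Q}/\mathbb{Z}}\nu(\{\vartheta+r\})e(dr)$ has mean value $\nu(\{\vartheta\})\neq0$ over $d\in\mathbb{N}$. Fix $d$ for which it is nonzero, and put
\begin{equation}\label{beta}
\beta(n)=\lim_{Y\to\infty}\mathbb{E}_{P(X,Y)}e(-pd\vartheta)f(pn)=\int\kappa_Q(nx-d\vartheta)\,d\nu(x).
\end{equation}
As $Q=k!\to\infty$, the number $\beta(d)$ tends to the sum just considered. Fix $Q$ with $\beta(d)\neq0$. Since $\vartheta$ is irrational, the sets $\{x:nx-d\vartheta\in\mathbb{Q}/\mathbb{Z}\}$, $n\geq1$, are pairwise disjoint. Therefore
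\begin{equation}\label{summable}
\sum_n|\beta(n)|\leq|\nu|(\mathbb{R}/\mathbb{Z}).
\end{equation}
The power series $\Phi=\sum\beta(n)[n]/n$ is not zero, so we may fix $\zz^0\in\DD_0^\infty$ with $\Phi(\zz^0)\neq0$, and then $L>|F(\zz^0)/\Phi(\zz^0)|$.

\medskip
\noindent\textbf{Step 2.} Let $J>2L$ be a large integer and let $|\lambda|\leq L$. We choose successively disjoint sets $P_j=P(X_j,Y_j)$, $1\leq j\leq J$, with $X_j>J$ and $\ell(P_j)\geq1$, avoiding the support of $\zz^0$. The point $\zz^j=\zz^j(\lambda)\in\DD_0^\infty$ is obtained from $\zz^{j-1}$ by setting
\[z_p=\frac{\lambda e(-pd\vartheta)}{J\ell(P_j)}\qquad(p\in P_j).\]
Implied constants below do not depend on $j$, $J$, $\lambda$ or the sets. Since $\sum_{p\in P_j}|z_p|/p\leq L/J$, the Euler product gives $\sum_n|[n](\zz^j)|/n=O(1)$. For the same reason, the integers with at least two prime factors in $P_j$, counted with multiplicity, contribute $O(J^{-2})$ to $F(\zz^j)$. Hence
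\[F(\zz^j)=F(\zz^{j-1})+\frac\lambda J\sum_n\frac{[n](\zz^{j-1})}n\,\mathbb{E}_{P_j}e(-pd\vartheta)f(pn)+O(J^{-2}).\]
With $P_1,\dots,P_{j-1}$ fixed, the last sum tends to $\Phi(\zz^{j-1})$ as $Y_j\to\infty$, by (\ref{beta}) and dominated convergence. The convergence is uniform in $\lambda$, because $|[n](\zz^{j-1}(\lambda))|\leq|[n](\zz^{j-1}(L))|$. Choose $Y_j$ so that the error is at most $1/J$. All new primes exceed $J$, so (\ref{summable}) gives $\Phi(\zz^{j-1})=\Phi(\zz^0)+O(1/J)$. Summing over $j$, we obtain
\[F(\zz^J(\lambda))=F(\zz^0)+\lambda\Phi(\zz^0)+O(1/J)\qquad(|\lambda|\leq L).\]
The left side is holomorphic in $\lambda$. For large $J$ it has a zero, by Rouch\'e's theorem. \hfill$\square$

\medskip
Theorem \ref{interval} follows from Theorem \ref{irrational} and the rational case \cite[Theorem 1.1]{DG}.

\section{The case of a nontrivial character}

From now on $V$ is a nonempty finite union of disjoint intervals $(\alpha_i,\beta_i)$ with rational endpoints, and $\varphi=\one_V$. Then $f(n)=2\sum_i(\cos n\pi\alpha_i-\cos n\pi\beta_i)$ is real, even and periodic. Moreover $0<f(1)\leq4$, with $f(1)=4$ only for $V=(0,1)$.

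Let $\sigma(x)=\frac12-\{\frac x2\}=\sum_{n\geq1}\frac{\sin n\pi x}{\pi n}$. For a real even primitive character $\psi$ mod $q$, Gauss sums give
\[\sigma_\psi(x):=\sum_{a\bmod q}\psi(a)\,\sigma\Big(x-\frac{2a}q\Big)=\sqrt q\sum_{n\geq1}\psi(n)\frac{\sin n\pi x}{\pi n}.\]
This function has the jump $\psi(a)$ at $2a/q$. Identities between such functions are understood away from the jumps.

\begin{lem}\label{integer}
We have $\one_V\in\CC$ if and only if
\begin{equation}\label{expansion}
\one_V(x)=\sum_dc_d\,\sigma_\psi(dx)
\end{equation}
for a real even primitive character $\psi$ mod $q$ and a stable polynomial $R=\sum c_d[d]$. In that case all $c_d$ are integers and $c_1\sqrt q=f(1)\in(0,4]$.
\end{lem}
\begin{proof}
The character in Proposition \ref{criterion} satisfies $f(p)=f(1)\psi(p)$ for all large primes $p$. By Dirichlet's theorem it is real and even, as $f$ is. With $b_d=c_d\sqrt q$, the identity in that proposition is (\ref{expansion}). The jump of $\one_V$ at $2/(mq)$ is an integer and equals $\sum_{k\geq1}c_{km}\psi(k)$. Downward induction on $m$ gives $c_m\in\mathbb{Z}$.
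\end{proof}

\begin{prop}\label{character}
The sets $V$ with $\one_V\in\CC$ and $q>1$ are the seven sets in Theorem \ref{main} (3).
\end{prop}
\begin{proof}
Comparing jumps shows that these sets satisfy (\ref{expansion}), with $(q,R)$ equal respectively to
\[(5,1),\ (5,1+z),\ (5,1+u),\ (5,(1+z)(1+u)),\ (8,1),\ (8,1+u),\ (12,1).\]
All these polynomials are stable.

Conversely, $c_1\sqrt q\leq4$ forces $q\in\{5,8,12,13\}$ and $c_1=1$. The integers
\[k_n=f(n)/\sqrt q=\sum_{d\mid n}dc_d\psi(n/d)\]
satisfy $k_1=1$, $k_p\equiv\psi(p)\pmod p$ and $k_4\equiv\psi(2)k_2\pmod4$. Put $l_n=(\sqrt q\,k_n-2)/n$ for odd $n$, and $l_n=\sqrt q\,k_n/n$ for even $n$. Parseval's identity for $\one_V-\frac12$ reads
\[\sum_nl_n^2=\pi^2/2<4.94.\]
This leaves very few possibilities.
\begin{itemize}
\item If $q=13$, then $k_2$ is odd and $l_1^2+l_2^2>2.5+3.25$, which is impossible.
\item If $q=12$, then $k_2=k_3=0$.
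\item If $q=8$, then $k_2=0$ and $k_3\in\{-1,2\}$. When $k_3=2$ we have $l_1^2+l_3^2>2.1$, so $k_4=0$ and $k_5=-1$.
\item If $q=5$, then $k_2=\pm1$ and $k_3\in\{-1,2\}$. When $k_3=2$ we have $l_1^2+l_2^2+l_3^2>1.98$, so $k_5=0$ and $l_5^2=0.16$. Since $|k_4|\geq3$ would give $l_4^2>2.81$, we get $k_4=-k_2$.
\end{itemize}
There are thus seven possible triples $(q,k_2,k_3)$, and each is attained by one of the seven listed sets, say $W$. If $k_3\neq2$, then $W$ has $r=2$ endpoints. If $k_3=2$, then it has $r=4$ endpoints, and $k_4,k_5$ are determined. In either case $\one_V$ and $\one_W$ share their first $r+1$ sine coefficients.

We finish with the usual uniqueness argument from Markov's moment problem. If $x_1,\dots,x_r$ are the endpoints of $W$, then $T(x)=\sin\pi x\prod_i(\cos\pi x-\cos\pi x_i)$ is a sine polynomial of degree $r+1$ which is negative exactly on $W$. So $0=\int_0^1(\one_V-\one_W)T=\int_{V\triangle W}|T|$, and $V=W$.
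\end{proof}

\section{Reduction to factorial ratios}

It remains to treat $q=1$. Then $\one_V=\sum c_d\sigma(dx)$, and since $\one_V$ has slope zero,
\begin{equation}\label{slope}
R(2,3,5,\dots)=\sum_ddc_d=0.
\end{equation}
One recovers $V$ from $R$ by noting that the jump at $2k/m$, for $\gcd(k,m)=1$, is $\sum_{m\mid d}c_d$.

\begin{lem}\label{c1}
If $R$ is stable and $V\neq(0,1)$, then $c_1\in\{2,3\}$.
\end{lem}
\begin{proof}
We know that $c_1\in\{1,2,3\}$. If $c_1=1$, then Lemma \ref{reciprocal} and (\ref{slope}) give $\sum c_d/d=0$. So $R$ vanishes at $z_p=1/p$, a contradiction.
\end{proof}

Since $2\sigma(x)-\sigma(2x)=\frac12$ on $(0,1)$, we write
\[R=2-z+H,\qquad H=\sum h_d[d],\qquad h(x)=\sum h_d\,\sigma(dx).\]
The odd function $h$ equals $\one_V-\frac12$ on $(0,1)$, so it takes only the values $\pm\frac12$. Such functions are described by the following theorem. Its list was found by Vasyunin \cite{Va} and proved complete by Bober, using work of Beukers and Heckman \cite{BH}; see also \cite{So}.

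\begin{thm}[{\cite[Theorem 1.2 and Section 3]{Bo}}]\label{bober}
Let $a_1,\dots,a_K,b_1,\dots,b_{K+1}$ be positive integers with no common factor, with $a_k\neq b_l$ for all $k,l$, and with $\sum a_k=\sum b_l$. Then $\sum\lfloor a_kx\rfloor-\sum\lfloor b_lx\rfloor$ takes only the values $0$ and $1$ if and only if $\sum[b_l]-\sum[a_k]$ is, up to sign, one of the $52$ polynomials in the Appendix or one of
\[\mathrm{I}(a,b)=[a]+[b]-[a+b],\qquad\mathrm{II}(a,b)=(1-z)([a]+[b])+[a+b],\]
where $a,b$ are coprime integers with $ab(a+b)\neq0$.
\end{thm}

Allowing negative parameters has merged Bober's second and third families into type II. To apply the theorem, note that $\sum h_d=2h(0^+)=\pm1$ and $\sum dh_d=0$. So one of $\pm H$ has the form $\sum_{l\leq K+1}[b_l]-\sum_{k\leq K}[a_k]$, and then $\frac12\mp h(2x)=\sum\lfloor a_kx\rfloor-\sum\lfloor b_lx\rfloor$. Consequently
\begin{equation}\label{form}
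R=2-z+\eps[t]G,\qquad\eps=\pm1,\quad t\geq1,
\end{equation}
where $G$ is a polynomial from Theorem \ref{bober}. We refer to the $52$ sporadic polynomials as \emph{rows}.

For arbitrary integers with $ab(a+b)\neq0$, the polynomial $H=\mathrm{I}(a,b)$ corresponds to $V=U(a,b,-a-b)$, and $H=\mathrm{II}(a,b)$ to $V=U(a,b,a+b)$. The first assertion follows from
\[2\big(\sigma(x)+\sigma(y)-\sigma(x+y)\big)=\operatorname{sgn}\big(\sin\pi x+\sin\pi y-\sin\pi(x+y)\big),\]
where both sides equal $\operatorname{sgn}(2-x-y)$ for $0<x,y<2$. For the second, replace $x,y$ by $x+1,y+1$ and use $\sigma(x+1)=\sigma(2x)-\sigma(x)$. The five families in Theorem \ref{main} (1) therefore have the polynomials
\begin{equation}\label{families}
\begin{gathered}
(2-z)(1\pm[n]),\qquad3-z+[n]-[n+1],\qquad3-z+(1-z)([n+1]-[n]),\\
2+[n]-[n+2],\qquad(1-z)(2+[n]-[n+2]).
\end{gathered}
\end{equation}
All of these are stable, apart from the zero polynomial of the empty set $U(-1)$. For the third, use $|3-z|^2-4|1-z|^2=5+2\re z-3|z|^2>0$ in $\DD$. The others follow from the triangle inequality.

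\section{The case $c_1=2$}

\begin{prop}\label{case2}
If the polynomial (\ref{form}) is stable and $R(0)=2$, then it occurs in (\ref{families}) or equals $(1-z^2)(2+z^2-zu)$.
\end{prop}

Write $t=2^jt'$ with $t'$ odd. If $G$ is of type I or II and two of $|a|,|b|,|a+b|$ coincide, then $G=\pm(2-z)$ or $\pm z(2-z)$, and $R$ is in the first family. So we assume that these three numbers are distinct. They are pairwise coprime, hence not all powers of $2$. The rows involving only $z$ and $u$ form the set
\[\mathcal S=\{1,2,3,4,7,8,9,10,13,14,51,52\}.\]

\subsection{Proof when $t'=1$}

Since $R(0)=2$, we have $j\geq1$ whenever $G(0)\neq0$.

\medskip
\noindent\textbf{Case 1.} Types I and II, and rows 5, 6, 11, 12, 15--22, 33, 34, 39--50.

Use the weight $\ord_p$, where $z_p$ is the variable of $G$ with the largest $p$. Then $R=R_0\pm[m]B$ with $B=1$ or $B=1-z$. Moreover $R_0$ has an index greater than $2$. In the rows, $R_0$ involves another odd prime. In types I and II, it contains the terms coming from two of $ta,tb,t(a+b)$, and these have distinct absolute values, each at least $2$. For type I the larger is such an index. For type II one of $2t|a|,2t|b|$ is.

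Lemma \ref{two} gives $R=B\cdot(2+[d]+[d'])$ with nonzero integers $d,d'$. By (\ref{slope}), $2+d+d'=0$. So $R$ is in one of the last two families.

\medskip
\noindent\textbf{Case 2.} Rows 23--32 and 35--38.

In rows 31 and 32 use $\ord_2$. Then $R_0=2$ while $|R_n|=3$ at $u=v=-1$, contrary to Lemma \ref{schur}. In rows 29 and 30 use $\ord_3$ and put $y=v$; in the others use $\ord_5$ and put $y=u$. Then $R_n=\pm[m]B$ with $B=1-y$ or $(1-z)(1-y)$, and $R_0$ has an index divisible by $4$ or $9$. By Lemma \ref{two}, $1-y$ divides $R_0$. But $R_0=2$ when $z=0$.

\medskip
\noindent\textbf{Case 3.} The rows in $\mathcal S$.

Use $\ord_3$. Then $R_0=2-z+\eps z^jG(z,0)$ has degree at least $3$, and $R_n=\pm[m]B(z)$ with $B(0)=1$ and $\deg B\leq2$. Except in row 1, $B$ is stable, so Lemma \ref{two} gives $R_0=B\cdot(2\pm z^k)$ with $k\geq1$.
\begin{itemize}
\item In rows 8, 9, 14, 51 we have $B=1$, but $R_0$ has at least three terms.
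\item In rows 4, 7, 13, $B$ divides $G(z,0)$ but not $2-z$.
\item In row 2, $B=(1-z)^2$ makes the coefficient of $z$ at most $-3$, but it is at least $-2$.
\item In row 3, $B=1-z^2$ and $k=j+1\geq2$. The coefficient of $z$ must vanish, so $j=1$ and $\eps=1$. This gives $R=(1-z^2)(2+z^2-zu)$.
\item In rows 10 and 52, $B=1-z$ and $k=j+2$. The coefficient of $z$ must be $-2$, so $j=0$ and $\eps=-1$. Then $R/(1-z)$ is $2+u-u^2+z^2$ or $2-u+u^2+z^2(1-u)$. Neither is stable, by Lemma \ref{two} with the weight $\ord_2$.
\end{itemize}
In row 1, $|B|=|1\pm z-z^2|$ on the circle for both signs. By Lemmas \ref{compare} and \ref{reciprocal}, both polynomials $C=R_0-(1\pm z-z^2)$ satisfy $C=-\eps z^{j+2}\overline C$. Their difference $2z$ does not, since $j\geq1$. \hfill$\square$

\subsection{Proof when $t'>1$}

We derive a contradiction. Write $G=\sum_{m\in\mathcal M}G_m(z)[m]$, where $\mathcal M$ is a set of odd positive integers and all $G_m\neq0$.

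\begin{lem}\label{top}
Let $N=\max\mathcal M$. For every other $m\in\mathcal M$, the quotient $N/m$ is an integer divisible by each prime factor of $t'$.
\end{lem}
\begin{proof}
Let $p\mid t'$ be prime, and let $\omega$ be a weight with $\omega(2)=0$ and $\omega(p)>0$. Then $R_0=2-z$. We claim that $\omega$ has a unique maximum point on $\mathcal M$. Otherwise let $m_1<m_2$ be the smallest and largest maximum points. In $R_n$ substitute $z_l=y^{\lfloor K\log l\rfloor}$ for the odd primes $l$, with $K$ large. The maximum of a polynomial on the circle is at least the sum of the moduli of its two extreme coefficients; this is Visser's inequality, obtained by averaging over roots of unity. So Lemma \ref{schur} gives
\[4|G_{m_1}G_{m_2}|\leq(|G_{m_1}|+|G_{m_2}|)^2\leq|2-z|^2\qquad(|z|=1).\]
The left side has Mahler measure at least $4$, and the right side exactly $4$. Hence equality holds throughout, and $2|G_{m_1}|=|2-z|$. This is false at $z=1$, which proves the claim.

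Let $N'$ be the maximum point of $\ord_p$. If $\ord_lm>\ord_lN'$ for some $m\in\mathcal M$ and some prime $l$, then $\ord_p+\tau\ord_l$ has two maximum points for some rational $\tau>0$. After clearing denominators, this contradicts the claim. So every $m$ divides $N'$, whence $N'=N$, and $\ord_pm<\ord_pN$ for $m\neq N$.
\end{proof}

Among the rows, the divisibility of $N$ by all $m\in\mathcal M$ holds only in $\mathcal S$ and in rows 25--32, 35--38. In the latter $N=15$ and $3,5\in\mathcal M$, which Lemma \ref{top} also excludes. So only the rows in $\mathcal S$ remain, with $t'$ a power of $3$.

Put $D=G_1$ and $C=G_N$. For types I and II, the lemma and coprimality give $\{|a|,|b|,|a+b|\}=\{1,2^k,N\}$ with $N=2^k\pm1\geq3$. Thus $G=D+C[N]$, and after adjusting $\eps$ one of the following holds:
\begin{itemize}
\item[(a)] $C=\pm1$, and $D=1\pm z^k$ or $(1-z)(1\pm z^k)$, with the plus sign if $k=1$;
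\item[(b)] $C=\pm(1-z)$ and $D=1\pm z^k(1-z)$;
\item[(c)] $C=\pm(1-z)$ and $D=1-z\pm z^k$, with the minus sign if $k=1$.
\end{itemize}

In all remaining cases let $m$ be the second largest element of $\mathcal M$, and put $B=G_m$. So $m=3$ in the rows which are quadratic in $u$, and otherwise $m=1$ and $B=D$. Take $\omega(2)=0$ and $\omega(p)=\lfloor K\log p\rfloor$ for odd $p$, with $K$ large. Then
\[\Delta=|2-z|^2-|C|^2=1+2|1-z|^2-|C|^2.\]
This is negative in row 1 at $z=e^{i\pi/3}$ and in row 2 at $z=-1$, so these rows are excluded.

Suppose first that $t'<N/m$. By Lemma \ref{top}, $N/m$ is composite, so we are in (a), (b) or (c) with $k\geq3$. The last nonzero $E_i$ has $i=\omega(N)$, and Lemma \ref{schur} gives $|CD|\leq\Delta$. In (a) this says $|D|\leq2|1-z|^2$, which fails near $z=1$. In (b) and (c) it says $|D|\leq r+1/r$, where $r=|1-z|$. Here $|D|=|1\pm z^l(1-z)|$ with $l\in\{k,k-1\}$. Along the arc where $r>1$, the argument of $z^l(1-z)$ increases by $(l+\frac12)\frac{4\pi}3>2\pi$. So at some point $|D|=1+r>r+1/r$, a contradiction.

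Hence $t'\geq N/m$. Now $E_i\equiv0$ for $i>\omega(t'm)$, and Lemma \ref{schur} gives
\begin{equation}\label{E}
|E|\leq\Delta,\qquad E=\eps z^j(2-\bar z)B-\delta C\overline D,
\end{equation}
where $\delta=1$ if $t'=N/m$ and $\delta=0$ otherwise.

In (c) with $k=1$, the leading coefficient of $E$ has modulus at least $3$, whereas $\Delta=3-z-\bar z$ has Mahler measure $(3+\sqrt5)/2<3$. In every other case the first term of $E$ has higher degree than the second, so $E$ has leading coefficient $\pm2$ and $M(E)\geq2$. This excludes rows 3 and 4, where $\Delta$ is $|1-z+z^2|^2$ or $|1-z^2|^2$ and $M(\Delta)=1$. Three cases are left.

\medskip
\noindent\textbf{Case 1.} $C=\pm1$, that is, (a) and rows 8, 9, 14, 51.

Here $\Delta=2|1-z|^2$ has Mahler measure $2$. So $|E|=\Delta$, and $E=\pm2z^i(1-z)^2$ for some $i$. Reducing (\ref{E}) modulo $2$ gives $\delta=1$ and $z^{j-1}B\equiv\overline D$. Comparing lowest terms gives $\deg D\leq1$, so $B=D=1+z$. But then $E(-1)=0$, a contradiction.

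\medskip
\noindent\textbf{Case 2.} $C=\pm(1-z)$ and $j=0$.

The possibilities are (b), (c) with $k\geq2$, and rows 7, 10, 13, 52. For the weight $\ord_2$, the polynomial $R_0$ has exactly three terms, with coefficients $2,\pm1,\pm1$. Except in rows 13 and 52, $R_n$ is $\pm$ a monomial, which contradicts Lemma \ref{two}. In rows 13 and 52 that lemma gives $R_0=(1-u)(2\pm[3t])$. Its coefficient of $u$ is $-2$, again a contradiction.

\medskip
\noindent\textbf{Case 3.} $C=\pm(1-z)$ and $j\geq1$.

Here $\Delta=3-z-\bar z$, so $\|E\|^2\leq11$. In (b) and in rows 10 and 52, the two highest coefficients of $E$ come from its first term and have moduli $2$ and $3$. Thus $\|E\|^2\geq13$, which is impossible.

In (c) with $k\geq2$, let $\tau$ be the coefficient of $z$ in $|D|^2$; then $\tau\leq0$. We have $\|(2-\bar z)D\|^2=15-4\tau$, which excludes $\delta=0$, and $\|C\overline D\|^2=6-2\tau$. The inner product of the two terms of $E$ is $\pm\int z^jD^2(2-3\bar z+\bar z^2)$. It has modulus at most $5$, since $D^2=1-2z+\cdots$. So $\|E\|^2\geq15+6-10=11$, which forces $|E|^2=\Delta^2$. But the leading coefficient of $|E|^2$ is even and that of $\Delta^2$ is $1$.

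In rows 7 and 13 use the weight $\ord_2$ instead. Then $R_0=2$ and $R_1=zg(u)$ for an integer polynomial $g$ with $g(0)=-1$. Lemma \ref{schur} (2) with $i=n-1$ gives, respectively,
\[|2u^2-2u+\bar g|\leq3,\qquad|2u^2+(u-1)\bar g|\leq|1+u|^2.\]
In the first inequality the left side has norm at least $3$, so it would be constant. This is impossible for a Laurent polynomial with more than one term. In the second, the left side has Mahler measure at least $2$ and the right side has Mahler measure $1$. This completes the proof of Proposition \ref{case2}. \hfill$\square$

\section{The case $c_1=3$}

Now $H(0)=1$, so $t=1$. On the circle we write $z=e^{i\theta}$ and $\gamma=\cos\theta$.

\subsection{Types I and II}

If $H=\mathrm{I}(a,b)$, then one of $a,b,-a-b$ equals $1$, and $R$ is in the second family. If $H=\mathrm{II}(a,b)$ and $a+b=1$, then $R$ is in the third. Otherwise we may take $a=1$. Then $V=U(1,b,b+1)$ and
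\begin{equation}\label{Rb}
R=3-2z+[b+1]+(1-z)[b],\qquad b\geq2\ \text{ or }\ b\leq-3.
\end{equation}

\begin{prop}\label{powers}
The polynomial (\ref{Rb}) is stable if and only if $b=2^k$ with $1\leq k\leq9$, or $b=2^k-1$ with $2\leq k\leq6$, or $b=-2^k-1$ with $1\leq k\leq14$.
\end{prop}
\begin{proof}
Put $r=|1-z|$ and $\rho=|3-2z|$, so that $\rho^2=1+6r^2$. Then $\rho\geq1+r$ for $r\geq\frac25$, and $\rho<1+r$ for $0<r<\frac25$.

If neither $|b|$ nor $|b+1|$ is a power of $2$, choose a weight with $\omega(2)=0$ and $\omega(|b|)=\omega(|b+1|)>0$. As $b$ and $b+1$ are coprime, Lemma \ref{schur} (1) would give $1+r\leq\rho$ for all $z$. So $R$ is not stable.

Otherwise $R=A(z)+Q(z)[m]$ with $m>1$ odd and $A=3-2z+P$. For $b=\pm2^k$ we have $P=\pm z^k(1-z)$ and $|Q|=1$. For $b=\pm2^k-1$ we have $P=\pm z^k$ and $|Q|=r$. Since $|P|\leq\rho$, the polynomial $A$ is stable. By Lemmas \ref{schur} and \ref{compare}, $R$ is stable if and only if $|A|\geq|Q|$ on the circle. For $b=-2^k$ this fails, because $k\geq2$ and $|A|^2=1-(2k-2)\theta^2+O(\theta^4)$.

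Consider the three cases $b=2^k$, $2^k-1$, $-2^k-1$, in this order. The inequality $|A|\geq|Q|$ holds whenever $\rho\geq1+r$. By symmetry we need only examine
\[0<\theta<\theta_0=2\arcsin\tfrac15=0.40271\ldots.\]
There $\phi(\theta)=-\arg(3-2z)$ increases from $0$ to $\arccos\frac{29}{35}=0.59424\ldots$, since $\phi'=(6\gamma-4)/\rho^2$. A continuous argument of $P/(3-2z)$ is, respectively,
\[\Omega=(k+\tfrac12)\theta-\tfrac\pi2+\phi,\qquad\Omega=k\theta+\phi,\qquad\Omega=k\theta-\pi+\phi.\]
Since $|A|^2=(\rho-|P|)^2+4\rho|P|\cos^2(\Omega/2)$, the required inequality is
\begin{equation}\label{need}
4\rho\cos^2(\Omega/2)\geq\Lambda,
\end{equation}
where $\Lambda=2\rho-7r$ in the first case, and $\Lambda=r^2-(\rho-1)^2=\frac16(\rho-1)(7-5\rho)$ in the other two. In each case $\Lambda>0$.

For $k=9$, $6$, $14$ respectively, the value of $\pi-\Omega(\theta_0)$ is $0.292\ldots$, $0.131\ldots$, $0.050\ldots$. These numbers are less than $\theta_0$. So for every larger $k$ the function $\Omega$ takes the value $\pi$ in $(0,\theta_0)$, and (\ref{need}) fails.

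Now let $k$ be in the stated range and put $\eta=\theta_0-\theta$. At $\theta_0$ we have $r=\frac25$ and $\rho=\frac75$; also $0\leq r'\leq1$ and $0\leq\rho'\leq2$. Hence
\begin{align*}
\Lambda&\leq\min(2,7\eta),&\pi-\Omega&\geq0.29+9\eta&&\text{in the first case},\\
\Lambda&\leq\min(r^2,\tfrac23\eta),&\pi-\Omega&\geq0.05+6\eta&&\text{in the other two}.
\end{align*}
If $|\Omega|\leq\frac\pi2$, the left side of (\ref{need}) is at least $2$. If $\Omega<-\frac\pi2$, we are in the third case and $\Omega+\pi\geq\theta$, so the left side is at least $4\sin^2(\theta/2)=r^2$. If $\Omega>\frac\pi2$, it is at least $0.8(\pi-\Omega)^2$. By $(x+y)^2\geq4xy$, this exceeds $8\eta$ in the first case and $0.9\eta$ in the other two. So (\ref{need}) holds throughout.
\end{proof}

\subsection{The sporadic polynomials}

In the Appendix, every nonzero constant term is normalized to be $1$. We must therefore examine $R=2-z+G$ for the $32$ rows with $G(0)=1$.

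\begin{prop}\label{sporadic}
Among these rows, $R$ is stable exactly in rows 1, 2, 3, 4, 7, 17, 31, 35.
\end{prop}
\begin{proof}
\emph{The eight stable rows.} In each use of a weight below, $R_0$ is stable, since its constant term is $3$ and the moduli of its other coefficients sum to at most $3$. In rows 1--4, with the weight $\ord_3$, we have $n=1$ and $\Delta$ equals, respectively,
\[4(1-\gamma)(3+2\gamma),\quad4(1-2\gamma+2\gamma^2),\quad6(1-\gamma)(1+2\gamma+4\gamma^2),\quad4(1+\gamma)(3-8\gamma+6\gamma^2).\]
These are nonnegative, so Lemma \ref{compare} applies.

In rows 31 and 35 use $\ord_5$, so again $n=1$. The minimum of $\Delta$ over $|u|=1$ is, respectively,
\[4\Big(2-\gamma-\sqrt{(1-2\gamma)^2+1-\gamma^2}\Big),\qquad2\big(5-\gamma-2\gamma^2-|1-z||1+3z|\big).\]
Both are nonnegative, because
\begin{align*}
(2-\gamma)^2-(1-2\gamma)^2-(1-\gamma^2)&=2(1-\gamma^2),\\
(5-\gamma-2\gamma^2)^2-(2-2\gamma)(10+6\gamma)&=(1+\gamma)(5-4\gamma+\cos3\theta).
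\end{align*}

In row 7, with $\ord_3$, we find $\Delta=3-2\gamma+12\sin^2\theta\geq1$ and
\[|E_1|^2=|2-3z|^2=(3-2\gamma)^2+4\sin^2\theta\leq\Delta^2.\]
By the Schur--Cohn criterion for quadratics, $R(z,u)\neq0$ for $|z|=1$, $|u|<1$. So the number of zeros of $R(\cdot,u)$ in $\DD$ does not depend on $u\in\DD$, and it is zero for $u=0$.

In row 17, $R=(2-u+u^2)+(1-z)(1+w)$. On the torus the first summand has real part at least $\frac78$, and the second at least $\frac12|1-z|^2-|1-z|\geq-\frac12$. So $\re R>0$ in the polydisk.

\medskip
\emph{The other 24 rows.} In rows 11, 23, 24, 32, $R$ is negative at
\[(z,u,v)=(1,\tfrac12,1),\quad(1,-1,1),\quad(-1,-1,1),\quad(1,-1,-1),\]
respectively. So it vanishes on the open segment joining that point to the origin.

In rows 18, 21, 22, 39--44, 47--50, give $z$ weight zero and give $u,v,w$ equal positive weights, with $u^2$ in place of $u$ in row 18. By Lemma \ref{schur} (1), stability requires $|R_0(z)|$ to be at least the sum of the moduli of the coefficients of these monomials. This fails in row 39 at $z=i$, in rows 42, 44, 48 at $\gamma=\frac35$, and in row 50 at $z=-1$. In rows 18, 21, 22, 40, 41, 43, 47, 49 there is equality at $z=1$. The sum contains a positive multiple of $|1-z|$, while $|R_0|$ and the other terms vary by $O(\theta^2)$. So the inequality fails for small $\theta\neq0$.

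In rows 12, 36, 37, 38 use $\ord_5$, so that stability requires $|R_0/R_1|\geq1$. In row 12, $|R_0/R_1|^2=\frac78$ when $z=-1$ and $\re u=\frac38$. In row 38, $|R_0/R_1|=|1-z|<1$ at $z=u=e^{i\pi/4}$. In rows 36 and 37 take $u=i$. Then $\Delta$ vanishes at $\theta=0$ with derivative $6$ or $8$, so it takes negative values.

In rows 8, 13, 14 use $\ord_3$, so that stability requires $|E_1|\leq\Delta$. In rows 8 and 14, $\Delta=7-16\gamma+12\gamma^2$, and $E_1/u$ equals $3z-2+2\bar z$ or $-3z^2+2z-1+\bar z^2$. At $\gamma=\frac56$ we have $\Delta=2$. There the first expression has real part $\frac{13}6>2$, and the second has imaginary part of modulus $\frac79\sqrt{11}>2$. In row 13, $\Delta=15-2\gamma-12\gamma^2$ and $E_1/u=3z^2-z-1+\bar z-\bar z^2$. Hence
\[\Delta^2=1+26\theta^2+O(\theta^4),\qquad|E_1|^2=1+28\theta^2+O(\theta^4),\]
and the inequality fails for small $\theta\neq0$.
\end{proof}

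\section{Proof of Theorem \ref{main}}

Suppose $\one_V\in\CC$. By Theorem \ref{irrational} all jumps of $\one_V$ are at rational points, so Lemma \ref{integer} applies. If $q>1$, then Proposition \ref{character} places $V$ in list (3). If $q=1$ and $V\neq(0,1)=U(1)$, then $R$ has the form (\ref{form}), and $c_1\in\{2,3\}$ by Lemma \ref{c1}.

For $c_1=2$, Proposition \ref{case2} gives a set in (1), or the stable polynomial $(1-z^2)(2+z^2-zu)$. By the jump formula after (\ref{slope}), this polynomial belongs to the last set in (4).

For $c_1=3$, types I and II give sets in (1) and the sets of Proposition \ref{powers}. Of the latter, $b=2,3,-3$ give members of the second, third and fifth families, and the other $25$ values form list (2). By the jump formula, the rows in Proposition \ref{sporadic} give the first eight sets in (4), in the same order.

Conversely, each listed set satisfies (\ref{expansion}) with a polynomial that has been shown to be stable. So its characteristic function lies in $\CC$ by Lemma \ref{integer}. \hfill$\square$

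\section*{Appendix}

The table lists the $52$ sporadic parameter sets of \cite{Bo} as the polynomials $G=\pm(\sum[b_l]-\sum[a_k])$. For example, row 31 is $[1]+[30]-[6]-[10]-[15]$, which encodes Chebyshev's ratio $\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}$.

{\small
\[\begin{array}{rl@{\qquad}rl}
1&1-z^2-u(1+z-z^2)&27&z^3-z^2+zu+v(1-u)\\
2&1-z+z^2-u(1-z)^2&28&z^3-z^2+zu-v(1-z)(1-u)\\
3&1-z-z^3-u(1-z^2)&29&z^2-z+zv+u(1-v)\\
4&1+z^3-u(1-z+z^2)&30&z^2-z+zv-u(1-z)(1-v)\\
5&z^2-u(1-z+z^2)+v&31&1-zu-v(z+u-zu)\\
6&z^2+u(1-z^2)-v(1-z)&32&1-z+zu+v(z-u)\\
7&1-z^2-zu-u^2(1-z)&33&u+v-uv-w(1-z)\\
8&1-z+z^2+zu-u^2&34&w-(1-z)(u+v-uv)\\
9&z-z^2+z^3+u-u^2&35&1-u(1-z^2)-v(1-z)(1-u)\\
10&z-z^2+z^3-(1-z)(u-u^2)&36&1-z-u(1-z+z^2)-v(1-u)\\
11&1-z-u+u^2-v&37&-z^3+(1-u)(1-v)\\
12&1-(1-z)(u-u^2+v)&38&z^3+(1-z)(1-u)(1-v)\\
13&1-z^2+z^2u+u^2(1-z)&39&1-u(1-z^2)+zv(1-z)\\
14&1-z+z^2-z^2u+u^2&40&1-z-u(1-z+z^2)-zv(1-z)\\
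15&-z+zu+u^2(1-z)+v&41&1-z^3-u-zv(1-z)\\
16&z-zu+u^2+v(1-z)&42&z^3+(1-z)(1-u+zv)\\
17&1-u+u^2+w(1-z)&43&1-z^2-zv(1-z)-w\\
18&(1-z)(1-u+u^2)+w&44&1-z+z^2+(1-z)(zv-w)\\
19&z^2-z+u(1-z^2)+w&45&z^2-u+u^2+zv(1-z)\\
20&z-z^2+u(1-z+z^2)+w(1-z)&46&z^2+(1-z)(u-u^2+zv)\\
21&1-u-v-w(1-z)&47&1-z^3-z^2u(1-z)-v\\
22&(1-z)(1-u-v)-w&48&1-z+z^3+(1-z)(z^2u-v)\\
23&1-z-u^2-v(1-u)&49&(1-z)(1+z^2-z^2u)-w\\
24&1-(1-z)(u^2+v-uv)&50&1-(1-z)(z^2-z^2u+w)\\
25&z+(1-u)(v-z^2)&51&z-z^2+z^3-u(1-z^2+z^3)+u^2\\
26&z-(1-u)(z^2+v-zv)&52&z-z^2+z^3+u(1-z)(1+z^2)-u^2(1-z)
\end{array}\]}

\end{document}
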